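# Conformal WKB approach and uniform quantisation conditions in the Josephson problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the error of semiclassical quantisation for $N$ interacting bosons tunnelling between two states, for every $N$, every interaction $U$ and tunnelling $J$, and every level. The problem is mapped conformally to a quartic oscillator with the same actions. Each exact level then lies between $U/2$ below and $U$ above the level predicted by this oscillator, with or without a bias. Without bias, we prove that a single parabolic cylinder condition is accurate to $O(U)$ from the Rabi regime to the Fock regime, apart from a loss near the onset of self-trapping whose size we determine. These bounds give the anharmonicity at the critical level, and hence the quantum break time, uniformly in the coupling.

## I. INTRODUCTION

Mean-field dynamics captures much of the behaviour of many interacting bosons, and semiclassical quantisation can rebuild the individual levels from it. This is normally justified by letting the particle number grow at fixed scaled coupling. In an experiment both are finite and can be tuned separately, so one would like error estimates that hold for all values of both. We give such estimates for Josephson oscillations between two condensates [1], with Hamiltonian

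$$H=Un^2+\Delta n+J(a^\dagger b+b^\dagger a),\qquad n=a^\dagger a-b^\dagger b,\qquad U,J>0. \tag{1}$$

For $N$ particles we write $M=N+1$, $u=UM/J$ and $\epsilon=E/JM$, and number the levels from the top: $E_0>E_1>\dots>E_N$. When $\Delta=0$ and $u>1/2$, the classical motion is self-trapped above the critical level $\epsilon=1$. The Rabi, Josephson and Fock regimes are $u\ll1$, $1\ll u\ll N^2$ and $u\gg N^2$.

Nissen and Keeling [2] treated $\Delta=0$ by a discrete WKB method. They found separate conditions below, near and above the critical level, and inferred a break time logarithmic in $N$ at that level. Graefe and Korsch [3] had applied the Connor–Child barrier formula [4] with $N+1$ in place of $N$, finding good numerical agreement even at small $N$. Related formulae appear in Refs. [5,6]. These derivations do not bound their errors.

Rigorous conditions near a separatrix or a well bottom are known for Schrödinger operators [7,8] and for Toeplitz operators, which include spin Hamiltonians [9]. Some hold to all orders. They are asymptotic statements about a fixed classical Hamiltonian, with unspecified constants, and do not cover $u\to1/2$ or $u$ growing with $N$. Quartic scaling at $u=1/2$ is well known [10]. Recent work treats the separatrix of second-harmonic generation [11] and a quartic scaling window of the Rabi model [12].

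Our aim is to remove the restrictions on parameters. First, for all $N,U,J,\Delta$ and $k$, the level $\tilde E_k$ obtained from a quartic oscillator with the same actions satisfies

$$-U/2\le E_k-\tilde E_k\le U. \tag{2}$$

Second, let $\Delta=0$, and let $A(E)$ and $B(E)$ be the well and barrier actions of Eq. (9). Consider the Connor–Child condition

$$A+\varphi(B)-(-1)^k\arctan e^{\pi B}=\pi\left(k+\tfrac12\right),\qquad \varphi(B)=\arg\Gamma\!\left(\tfrac12+iB\right)+B-B\ln|B|, \tag{3}$$

with $\varphi$ continuous and $\varphi(0)=0$. It has a solution for each $0\le k\le N$, and every solution obeys

$$|E_k-E|\le CU\left[1+\frac{1}{|2u-1|+\big((k+1)/M\big)^{2/3}}\right] \tag{4}$$

with an absolute constant $C$. Neither term can be removed. Third, for $\Delta=0$, any solution with $|\epsilon|<1$ of the Bohr–Sommerfeld condition $A=\pi(k+\frac12)$ obeys

$$-\frac{\pi^2}{2\theta^2}\,U\le E_k-E\le\frac{\pi^2}{\theta^2}\,U,\qquad \theta=\arccos\left(2u-\sqrt{4u^2-4u\epsilon+1}\right). \tag{5}$$

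The constant in the lower bound is optimal.

Section II maps the problem to a differential equation and collects the comparison and connection formulae. Section III combines them to prove Eqs. (2), (4) and (5). Section IV derives the scaling of the break time and summarises.

## II. CONFORMAL WKB APPROACH TO THE JOSEPHSON EQUATION

We use comparison equations [13], and control the remainder by showing that the change of variable is univalent, that is, holomorphic and injective. A related use of univalence for quadratic differentials appears in Ref. [14]. The symbol $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise.

### A. Schrödinger equation and actions

We start from the known effective-potential representation of a spin [15]. Represent the state $\sum_n\psi_n|n\rangle$ by

$$F(x)=\sum_n\frac{\psi_n e^{nx/2}}{\sqrt{[(N+n)/2]!\,[(N-n)/2]!}}.$$

Then $n$ acts as $2\partial_x$, and $a^\dagger b+b^\dagger a$ as $N\cosh x-2\sinh x\,\partial_x$. For $\Psi=F\exp[(\Delta x-J\cosh x)/4U]$, the eigenvalue equation becomes

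$$\Psi''+q\Psi=0,\qquad q=\frac{W-E}{4U},\qquad W=JM\cosh x-\frac{(J\sinh x-\Delta)^2}{4U}. \tag{6}$$

Write $\lambda_0[q]<\lambda_1[q]<\dots$ for the eigenvalues of $-\partial_x^2-q$ on the real line. Each $\Psi$ is square integrable. It has at most $N$ real zeros, because $e^{Nx/2}F$ is a polynomial of degree at most $N$ in $e^x$. Sturm's oscillation theorem therefore gives

$$E-E_k=4U\lambda_k[q],\qquad 0\le k\le N. \tag{7}$$

All these levels lie strictly between $E_-=\max_{s\in\mathbb R}W(s+i\pi)$ and $E_+=\max_{x\in\mathbb R}W(x)$. The upper bound follows from Eq. (7). For the lower bound, apply

$$\sqrt{(N+n+2)(N-n)}\,|\psi_n\psi_{n+2}|\le\tfrac12\left[(N-n)e^s|\psi_n|^2+(N+n+2)e^{-s}|\psi_{n+2}|^2\right]$$

to each hopping term. This gives $H\ge W(s+i\pi)+J\cosh s$ for every real $s$. From now on $E_-<E<E_+$.

For $\Delta=0$ one has $E_-=-JM$ and

$$q=\left(\frac{M}{4u}\right)^2(c_o-\cosh x)(\cosh x-c_i),\qquad c_{o,i}=2u\pm\sqrt{4u^2-4u\epsilon+1}. \tag{8}$$

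The outer turning points $\pm x_o$ are real. The inner ones $\pm x_i$ are real for $\epsilon>1$, and equal $\pm i\theta$ for $\epsilon<1$. We define

$$A=\int_{q>0}\sqrt q\,dx,\qquad \pi B=\begin{cases}\int_{-x_i}^{x_i}\sqrt{-q}\,dx,&x_i\text{ real},\\[2pt] -\int_{-\theta}^{\theta}\sqrt{q(it)}\,dt,&x_i=i\theta,\end{cases} \tag{9}$$

and use the same definitions for even quartic polynomials. Substituting $\cosh x$ as the integration variable shows that $A=\pi M$ at $E_-$, and that

$$\frac{dA}{dE}=-\frac{2K(1-t)}{JG},\qquad \frac{dB}{dE}=\frac{2K(t)}{\pi JG},\qquad t=\frac{(c_o+1)|c_i-1|}{G^2}. \tag{10}$$

Here $K$ is the complete elliptic integral with parameter $t$, and $G^2=[c_o-\min(1,c_i)][1+\max(1,c_i)]$. The classical motion of $n/M$ has squared turning points $(c_o\mp1)(c_i\pm1)/4u^2$ and gives the same elliptic integrals. Thus $A$ and $B$ are the usual actions, with $N+1$ in place of $N$.

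### B. Comparison formulae

Let $\zeta(x)$ map the real line increasingly onto itself, with $p(\zeta)\zeta'^2=q$. Write $\{\zeta,x\}=\zeta'''/\zeta'-\frac32(\zeta''/\zeta')^2$ for the Schwarzian derivative. For compactly supported $f$ and $\Psi=\zeta'^{-1/2}f(\zeta)$,

$$\int(f'^2-pf^2)\,d\zeta=\int\left[\Psi'^2-\left(q+\tfrac12\{\zeta,x\}\right)\Psi^2\right]dx. \tag{11}$$

It follows that $\lambda_k[p]$ and $\lambda_k[q+\frac12\{\zeta,x\}]$ have the same sign. Indeed, negativity is preserved by the min–max principle. The condition $\lambda_k\le0$ is also preserved, since it means that every nonzero, nonnegative, compactly supported addition to the potential makes $\lambda_k$ negative.

We need four classical facts about a function $f$ univalent in the unit disc [16]:

- $|\{f,z\}|\le6/(1-|z|^2)^2$ (Kraus–Nehari).
- $|f''(0)/f'(0)|\le4$ (Bieberbach).
- The image contains the disc of radius $|f'(0)|/4$ about $f(0)$ (Koebe).
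- $|f'(z)/f'(0)|\le(1+|z|)/(1-|z|)^3$ (distortion theorem).

Suppose $\zeta$ is univalent in a strip $|\mathrm{Im}\,x|<\theta$. The map $z=\tanh(\pi x/4\theta)$ takes this strip to the disc, with $z'=(\pi/4\theta)(1-z^2)$ and $\{z,x\}=-2(\pi/4\theta)^2$. The chain rule $\{\zeta,x\}=\{\zeta,z\}z'^2+\{z,x\}$ then gives, for real $x$,

$$-\frac{\pi^2}{4\theta^2}\le\tfrac12\{\zeta,x\}\le\frac{\pi^2}{8\theta^2}. \tag{12}$$

By the min–max principle,

$$\lambda_k[p]\le0\ \Rightarrow\ \lambda_k[q]\le\frac{\pi^2}{8\theta^2},\qquad\qquad \lambda_k[p]\ge0\ \Rightarrow\ \lambda_k[q]\ge-\frac{\pi^2}{4\theta^2}. \tag{13}$$

No small parameter has been used.

### C. Mapping to a quartic oscillator

*For every $E_-<E<E_+$ there are a real polynomial $p_E=-\zeta^4+p_2\zeta^2+p_1\zeta+p_0$ and a function $\zeta(x)$, univalent in the strip $\Sigma=\{|\mathrm{Im}\,x|<\pi\}$ and mapping $\mathbb R$ increasingly onto $\mathbb R$, such that*

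$$p_E(\zeta)\,d\zeta^2=q(x)\,dx^2. \tag{14}$$

We prove this by attaching half-planes, a standard device for quadratic differentials [17]. Since $E>E_-$, the function $q$ is negative on both edges of $\Sigma$. Near an edge, $s=\int\sqrt{-q}\,dx$ is a holomorphic coordinate that maps the edge onto the real axis, and $q\,dx^2=-ds^2$. Attach the missing half of the $s$ plane along each edge.

The result is a simply connected Riemann surface $X$, to which $q\,dx^2$ extends holomorphically. The extension has exactly four zeros, counted with multiplicity, because $e^{2x}q$ is a quartic in $e^x$ with no roots on $(-\infty,0]$.

The metric $|q|^{1/2}|dx|$ is complete on the closed strip, since $|q|$ grows at both ends. It remains complete on $X$, because projecting a path in a half-plane onto its edge does not increase its length.

By uniformisation, $X$ is a disc or a plane, with coordinate $\zeta$. The differential takes the form $P(\zeta)e^{2g(\zeta)}d\zeta^2$, with $P$ a quartic polynomial and $g$ holomorphic. In the disc $P$ is bounded, so $|e^g d\zeta|$ would be complete. Then $\int e^gd\zeta$ would be a covering of the plane by the disc, which is impossible. So $X$ is the plane.

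We now use a lemma of Osserman [18]: if $f$ is holomorphic and nonzero for large $|\zeta|$, and $\int|f\,d\zeta|$ diverges along every path to infinity, then $f$ has at most a pole at infinity. Applied to $f=\zeta^2e^g$, it shows that $g$ is constant.

Complex conjugation of $x$ extends to an antiholomorphic involution of $X$ whose fixed set is the real $x$ axis. Such an involution of the plane is reflection in a line, which we take as the real $\zeta$ axis. The polynomial is then real, and negative at both ends. A real affine change of $\zeta$ brings it to the stated form. This proves Eq. (14).

Equation (14) identifies the turning points of $q$ with those of $p_E$, and preserves the action integrals between them. For $\Delta=0$, the symmetry $x\to-x$ makes $\zeta$ odd and

$$p_E=(\alpha-\zeta^2)(\zeta^2-\beta),\qquad \alpha>0,\quad\beta<\alpha.$$

In this case $A$ and $B$ alone determine $p_E$. Both scale as $\alpha^{3/2}$ at fixed $\beta/\alpha$, and $B/A$ increases strictly with $\beta/\alpha$. To see the last point, set $\alpha=1$. For $\beta>0$, $B$ increases and $A$ decreases with $\beta$. For $\beta<0$,

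$$\frac{\pi|B|}{A}=|\beta|^{1/2}\,\frac{\int_0^1\sqrt{(1-t^2)(1+|\beta|t^2)}\,dt}{\int_0^1\sqrt{(1-t^2)(1+t^2/|\beta|)}\,dt}$$

increases with $|\beta|$. For $\Delta\ne0$, we take $p_E$ to be the polynomial given by the construction.

### D. Connection formulae

#### 1. Action polygons

Let $Q$ be either Eq. (8) in the half strip $\mathrm{Re}\,x>0$, $0<\mathrm{Im}\,x<\pi$, or a positive multiple of $(\alpha-y^2)(y^2-\beta)$ in the first quadrant. One factor has argument in $(-\pi,0)$ and the other in $(0,\pi)$, so $\mathrm{Re}\sqrt Q>0$.

Both regions are convex, and the mean of $\sqrt Q$ along any segment with an interior endpoint has positive real part. Hence $w=\int\sqrt Q$ is injective, and no interior point has the same image as a boundary point. This is the Noshiro–Warschawski argument [16]. As $Q$ is real on the boundary, the boundary maps to horizontal and vertical segments.

We compare with two Schwarz–Christoffel maps.

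- The harmonic map $w_h=\int_{-\sqrt\gamma}^{\xi}\sqrt{\gamma-\xi^2}\,d\xi$ takes the upper half-plane onto the complement of the pillar $\Pi_L=\{0\le\mathrm{Re}\,w\le L,\ \mathrm{Im}\,w\le0\}$, where $L=\pi\gamma/2$.
- The barrier map $w_b=\int_{\xi_0}^{\xi}\sqrt{\xi^2/4-B}\,d\xi$, with $\xi_0=2\sqrt{\max(B,0)}$, takes the first quadrant onto the region above a step. The step consists of the ray $\{\mathrm{Re}\,w\le0,\ \mathrm{Im}\,w=-\pi B/2\}$, a vertical segment to the origin, and the positive real axis.

#### 2. Parabolic cylinder and Airy phases

Where $Q>0$, we describe a real function $g$ by $v=Q^{1/4}g$ and by the phase $\vartheta$ with $\tan\vartheta=v/(dv/dw)$. The branch is chosen so that $\vartheta$ passes $j\pi$ at the $j$th positive zero of $g$.

For Weber's equation, $Q_0=\xi^2/4-B$, one has

$$\frac{d\vartheta}{dw_b}=1+r\sin^2\vartheta,\qquad r\,dw_b=\frac{5Q_0'^2-4Q_0Q_0''}{16Q_0^{5/2}}\,d\xi.$$

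The integral of $|r|$ from $\xi$ to infinity is $O(\xi^{-2})$ whenever $\xi^2\ge8|B|$. The solution of parity $\sigma=\pm1$ behaves at infinity as [19, §12.14]

$$\xi^{-1/2}\sin\left(\frac{\xi^2}4-B\ln\xi+\frac\pi4+\frac12\arg\Gamma\!\left(\tfrac12+iB\right)+\frac\sigma2\arctan e^{-\pi B}\right).$$

Also $w_b=\xi^2/4-B\ln\xi-B/2+(B/2)\ln|B|+o(1)$. Therefore

$$\vartheta=w_b+\frac\pi4+\frac{\varphi(B)}2+\frac\sigma2\arctan e^{-\pi B}+O(\xi^{-2}),\qquad \xi^2\ge8|B|. \tag{15}$$

No multiple of $\pi$ is missing. The limit of $\vartheta-w_b$ is continuous in $B$, and at $B=0$ the solutions $\xi^{1/2}J_{-\sigma/4}(\xi^2/4)$ give the values $\pi/4+\sigma\pi/8$.

The same argument applies to $\mathrm{Ai}(-\tau)$. With the phase counted from the decaying side and $\tilde w=\frac23\tau^{3/2}$, it gives

$$\tilde\vartheta=\tilde w+\pi/4+O(1/\tilde w). \tag{16}$$

Finally, Binet's second formula and the duplication formula give

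$$\varphi(B)=\int_0^\infty\ln\left|\frac{B+t}{B-t}\right|\frac{dt}{e^{2\pi t}+1}.$$

Using $e^{2\pi t}+1\ge6\pi t$ for the first estimate and Stirling's series for the second,

$$|\varphi|\le\pi/12,\qquad \varphi=1/(24B)+O(|B|^{-3}). \tag{17}$$

## III. BOUNDARY MATCHING AND QUANTISATION CONDITIONS

### A. Quartic condition for all levels

The quartic condition is $\lambda_k[p_E]=0$. It says that $p_0$ is the $k$th level of $-\partial_\zeta^2+\zeta^4-p_2\zeta^2-p_1\zeta$. Equations (7) and (13), with $\theta=\pi$, give

$$\lambda_k[p_E]\le0\ \Rightarrow\ E_k\ge E-U/2,\qquad\qquad \lambda_k[p_E]\ge0\ \Rightarrow\ E_k\le E+U. \tag{18}$$

*Every solution $\tilde E_k$ of the quartic condition therefore satisfies Eq. (2).*

To avoid any question of existence, one may define $\tilde E_k$ as the supremum of the energies with $\lambda_k[p_E]\le0$, and as $E_-$ if there are none. Equation (18) and $E_-<E_k<E_+$ give Eq. (2) for this definition too.

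### B. Reduction of the closed-form condition

From here on $\Delta=0$. By Eq. (17), the left side of Eq. (3) exceeds $\pi(M-\frac13)$ as $E\to E_-$, where $A=\pi M$ and $B<0$. As $E\to E_+$, where $A=0$, it falls below $\pi(k+\frac12)$. A solution thus exists for each $0\le k\le N$. Equation (17) also shows that any solution has $A\ge k+1$.

Rescale $\zeta$ to a variable $y$ in which $p_E\,d\zeta^2=Q\,dy^2$, with

$$Q=\Lambda^2(\alpha-y^2)(y^2-\beta),\qquad \max(\alpha,|\beta|)=1. \tag{19}$$

This polynomial has the same $A$ and $B$ as $q$. The next three subsections show that

$$|\lambda_k[Q]|\le C_1\quad\text{if Eq. (3) holds and }\Lambda\ge\Lambda_0, \tag{20}$$

where $C_1$ and $\Lambda_0$ are absolute constants. They treat $\beta\le-\delta$, $\beta\ge\delta$ and $|\beta|<\delta$, for a small absolute constant $\delta$ fixed in Sec. III E.

In the first two ranges $|B|\ge\Lambda/C$. With $m=\lfloor k/2\rfloor$, Eq. (3) then reduces, up to $O(1/\Lambda)$, to

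$$A=\pi(k+\tfrac12)\quad(\beta\le-\delta),\qquad\qquad A/2=\pi(m+\tfrac12)\quad(\beta\ge\delta). \tag{21}$$

These relations can be made exact by adding a bounded constant $s$ to $Q$. Indeed, $|Q''|\le C\Lambda^2$ on $[-2,2]$, so $Q+s\le C\Lambda^2\ell^2$ on an allowed interval of length $\ell$. Hence

$$\frac{dA}{ds}=\frac12\int(Q+s)^{-1/2}dy\ge\frac1{C\Lambda}.$$

The shift changes $\lambda_k$ by $O(1)$, and $\alpha,\beta$ by $O(1/\Lambda)$. We may therefore assume Eq. (21) exactly, with $|\beta|\ge\delta/2$.

### C. Below critical level

Suppose the inner turning points are $\pm i\theta$. The following argument applies both to $q$ and to $Q$, and we write it for $q$.

Put $w=\int_{-x_o}^x\sqrt q\,dx$ in the strip $0<\mathrm{Im}\,x<\theta$. On the imaginary axis $\mathrm{Re}\,w=A/2$, and $\mathrm{Re}\,w$ increases along horizontal lines. The two halves of the strip thus have disjoint images, and Sec. II D 1 shows that $w$ is injective on the whole strip.

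The real axis maps onto the boundary of $\Pi_A$, so the strip maps into its complement. With $\gamma=2A/\pi$, the function $\xi=w_h^{-1}\circ w$ is therefore univalent. By reflection it is univalent for $|\mathrm{Im}\,x|<\theta$. It maps $\mathbb R$ onto $\mathbb R$, and $(\gamma-\xi^2)\xi'^2=q$.

Now $\lambda_k[\gamma-\xi^2]=2k+1-\gamma$, which vanishes exactly when $A=\pi(k+\frac12)$. *Equations (7) and (13) then give Eq. (5).* For example, if $u\le1/4$ then $\theta\ge\pi/2$ throughout the spectrum, and every Bohr–Sommerfeld level satisfies $-2U\le E_k-E\le4U$.

Applied to $Q$, with $\theta^2=|\beta|\ge\delta/2$, the same argument proves Eq. (20) for $\beta\le-\delta$.

### D. Above critical level

Let $y_i=\sqrt\beta$ and $w=\int_{y_i}^y\sqrt Q\,dy$. The boundary of the first quadrant maps to a chain of four pieces:

1. the leftward ray at $\mathrm{Im}\,w=-\pi B/2$;
2. a vertical segment from that ray to $0$;
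3. the segment $[0,A/2]$;
4. the downward ray from $A/2$.

The quadrant maps above this chain, and so avoids $\Pi_{A/2}$. With $\gamma=A/\pi=2m+1$, the function $\xi=w_h^{-1}\circ w$ extends by reflection to a univalent function on $\mathrm{Re}\,y>0$. For real $y>0$ it follows that

$$|\{\xi,y\}|\le6/y^2,\qquad |\xi''/\xi'|\le4/y.$$

Let $h$ be the $m$th Hermite function, $g=\xi'^{-1/2}h(\xi)$, and $y_0=y_i/4$. On $(y_0,\infty)$ the function $g$ decays, has $m$ zeros, and solves $g''+(Q+R)g=0$ with $|R|\le C$.

To the left of $-\sqrt\gamma$, the quantity $h'^2-(\xi^2-\gamma)h^2$ increases from zero, so $h'/h\ge\sqrt{\xi^2-\gamma}$. For large $\Lambda$ this gives

$$g'(y_0)/g(y_0)\ge\sqrt{-Q(y_0)}-2/y_0>0.$$

Thus the $m$th eigenvalue of $-\partial_y^2-Q$ on $(y_0,\infty)$ is $O(1)$ for a Robin condition whose boundary term in the quadratic form is positive.

The boundary condition matters only at order one. Let $\nu^D$ be the $m$th Dirichlet eigenvalue on $(y_0,\infty)$. Let $\nu$ be the $m$th eigenvalue of the Robin problem, or of the Neumann or Dirichlet problem on $(0,\infty)$. Choose cutoffs with $\chi_1^2+\chi_2^2=1$ and bounded derivatives, where $\chi_1=0$ below $y_0$ and $\chi_1=1$ above $2y_0$. On the support of $\chi_2$ one has $-Q\ge\Lambda^2/C$. The localisation identity

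$$f'^2=(\chi_1f)'^2+(\chi_2f)'^2-(\chi_1'^2+\chi_2'^2)f^2$$

and the min–max principle give

$$\min(\nu^D,\Lambda^2/C)-C\le\nu\le\nu^D.$$

The Robin case shows that $\nu^D=O(1)$. The other two cases then show that $\lambda_{2m}[Q]$ and $\lambda_{2m+1}[Q]$ are $O(1)$. This proves Eq. (20) for $\beta\ge\delta$.

### E. Near critical level

Now $\alpha=1$ and $|\beta|<\delta\le1/100$. We construct an exact eigenfunction for a bounded perturbation of $Q$, in three pieces. Measure $w=\int\sqrt Q\,dy$ from $\sqrt{\max(\beta,0)}$, and put $w_1=w(1/4)$, $w_2=w(1/2)$ and $\sigma=(-1)^k$. For small $\delta$, each of $w_1$, $w_2-w_1$ and $A/2-w_2$ is at least $\Lambda/C$, with $C$ independent of $\delta$.

*Barrier, $0\le y\le1/4$.* The boundary chain is that of Sec. III D, with $B$ of either sign. To the left of $\mathrm{Re}\,w=A/2$ it coincides with the step of the barrier map. For $\beta=0$ and $|y|\le2/3$,

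$$|w|\le\frac\Lambda3\left[(13/9)^{3/2}-1\right]<\frac\Lambda4,\qquad\text{whereas}\quad \frac A2=\frac\Lambda3.$$

By continuity, $\mathrm{Re}\,w<A/2$ on this quarter disc when $\delta$ is small. Hence $\xi=w_b^{-1}\circ w$ is defined there. Reflection in both axes makes it odd and univalent in $|y|<2/3$, so $|\{\xi,y\}|\le C$ for $|y|\le1/2$.

We take $g=\xi'^{-1/2}f(\xi)$, where $f$ is the Weber solution of parity $\sigma$. Since $Q^{1/4}g=Q_0^{1/4}f$, the phase of $g$ equals that of $f$. Moreover $|B|\le C\delta\Lambda$ and $w_b\le\xi^2/4+\xi\sqrt{|B|}$. For small enough $\delta$, which we now fix, these give $\xi(1/4)^2\ge\Lambda/C\ge8|B|$. Equation (15) therefore holds at $y=1/4$ with error $O(1/\Lambda)$.

*Outer boundary, $y\ge1/2$.* Define $\tau$ by $\frac23\tau^{3/2}=\int_y^1\sqrt Q\,dy$, continued through the simple zero $y=1$. Then $\Lambda^{-2/3}\tau$ is independent of $\Lambda$ and smooth in $(y,\beta)$, with negative derivative. At infinity it is $y^2$ times a nonvanishing analytic function of $1/y$. So $|\{\tau,y\}|\le C$.

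We take $g\propto|\tau'|^{-1/2}\mathrm{Ai}(-\tau)$. Its phase at $y=1/2$ is given by Eq. (16), with $\tilde w=A/2-w_2$.

*Allowed region, $1/4\le y\le1/2$.* We continue the barrier solution by solving $d^2v/dw^2+\kappa^2v=0$, with a constant $\kappa$ near one. In terms of $y$ this is

$$g''+\left[\kappa^2Q+\tfrac12\{w,y\}\right]g=0,\qquad |\{w,y\}|\le C.$$

Across this interval the phase advances by $\kappa(w_2-w_1)+O(|\kappa-1|)$.

The pieces join with a continuous derivative, and have $m$ positive zeros in all, if $\vartheta+\tilde\vartheta=\pi(m+1)$ at $y=1/2$. Equation (3) is equivalent to

$$\frac A2+\frac\pi2+\frac{\varphi(B)}2+\frac\sigma2\arctan e^{-\pi B}=\pi(m+1).$$

The remaining mismatch is therefore

$$(\kappa-1)(w_2-w_1)+O(|\kappa-1|)+O(1/\Lambda).$$

It is continuous in $\kappa$, and so vanishes at some $\kappa=1+O(\Lambda^{-2})$. For this $\kappa$ we have $(\kappa^2-1)Q=O(1)$ on $[1/4,1/2]$.

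Extending by parity gives a square-integrable solution of $g''+(Q+R)g=0$ with $k$ zeros and $|R|\le C$. Thus $\lambda_k[Q+R]=0$, which completes the proof of Eq. (20).

### F. Uniform error bound

To return to the Josephson problem we need a weighted form of Eq. (20). There is an absolute constant $C_2$ such that, for all $\Lambda>0$, Eq. (3) implies

$$\lambda_k\!\left[Q+\frac{C_2}{1+y^2}\right]\le0\le\lambda_k\!\left[Q-\frac{C_2}{1+y^2}\right]. \tag{22}$$

For large $\Lambda$, take $|s|\le10C_1$, and let $f$ be the normalised $k$th eigenfunction for $Q+s/(1+y^2)$. The eigenvalue equation gives $\int(-Q)f^2\le21C_1$. Since $-Q\ge-\Lambda^2$ everywhere and $-Q\ge9\Lambda^2$ for $|y|\ge2$, at least half the weight of $f$ lies in $[-2,2]$. The Hellmann–Feynman theorem then gives $d\lambda_k/ds\le-1/10$, and Eq. (22) follows for $C_2\ge10C_1$.

For bounded $\Lambda$, the index $k$ is bounded, because $k+1\le A\le2\Lambda$. The left inequality follows for large $C_2$ by using the first $k+1$ Dirichlet modes of $[-1,1]$ as trial functions. The right one holds once $C_2\ge2\Lambda^2$, since the potential function is then nowhere positive.

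We pull Eq. (22) back through $y(x)$, which is odd and univalent in $\Sigma$. Equations (11) and (12) give

$$|\lambda_k[q]|\le\frac14+C_2\sup_{x\in\mathbb R}\frac{y'^2}{1+y^2}. \tag{23}$$

For $|x|\ge1$, the image of the unit disc about $x$ omits zero, so Koebe's theorem gives $y'\le4|y|$. For $|x|\le1$, the distortion theorem gives $y'(x)\le Cy'(0)$.

Each turning point $x_j$, with $j=o,i$, has $|y(x_j)|\le1$. Koebe's theorem at the origin therefore gives $y'(0)\min(|x_j|,\pi)\le4$. Also $|c_j-1|\le C|x_j|^2$ when $|x_j|\le\pi$. The supremum in Eq. (23) is thus at most $C(1+1/\rho)$, where

$$\rho=|c_o-1|+|c_i-1|.$$

It remains to bound $\rho$ below. From $c_o+c_i=4u$ we get $\rho\ge2|2u-1|$. If $\rho\le1/2$, then $u\ge3/8$, $x_o\le\sqrt{2\rho}$ and $q\le(M\rho/3)^2$. This gives $k+1\le A\le M\rho^{3/2}$. In all cases, therefore, $\rho\ge\frac12[(k+1)/M]^{2/3}$. *Together with Eqs. (7) and (23), this proves Eq. (4).*

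### G. Sharpness

Let $U\to0$ at fixed $N$ and $J$, and put $j=N/2-k$. First-order perturbation theory gives

$$E_k=2Jj+2U(M^2/4-j^2)-U/2+O(U^2).$$

Expanding Eq. (9) gives

$$A=\frac{\pi M}2\left[1-\epsilon+\frac u2(1-\epsilon^2)+O(u^2)\right],\qquad B\sim-\frac M{\pi u}.$$

The Bohr–Sommerfeld condition reproduces $E_k$ without the term $-U/2$. As $\theta\to\pi$ in this limit, the lower constant in Eq. (5) is attained. The term $\varphi(B)$ lowers the predicted level by $U/12$, so Eq. (3) has error $-5U/12$ to first order. The first term of Eq. (4) is therefore necessary.

Now take $u=1/2$ and $N\to\infty$ at fixed $k$. Setting $x=(4/M)^{1/3}\zeta$ and $E=JM-4U(M/4)^{2/3}\mathcal E$ turns $q\,dx^2$ into $(\mathcal E-\zeta^4)d\zeta^2$ in the limit. For this oscillator $\pi B=-A$ and $A\propto\mathcal E^{3/4}$. Its exact levels obey [20]

$$A-\frac{\pi}{12A}+O(A^{-3})=\pi(k+\tfrac12).$$

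Equation (3) gives the same relation with $\pi/(24A)$ in place of $\pi/(12A)$. For each large $k$, the two values of $\mathcal E$ differ by an amount of order $k^{-2/3}$. The error in $E$ is thus of order $U(M/k)^{2/3}$, which matches the second term of Eq. (4).

## IV. CONCLUSIONS AND SCALING OF QUANTUM BREAK TIME

Following Ref. [2], we take the break time to mean the inverse anharmonicity of the spectrum. For $u>1/2$, define

$$\omega=2J\sqrt{2u-1},\qquad D=\frac{4M(2u-1)^{3/2}}{u^2},\qquad e=\frac{E-JM}{\omega}.$$

Here $\omega$ is the instability rate of the classical fixed point. We consider a fixed window $|e|\le e_{\max}$ and let $D\to\infty$ in any manner. This covers the whole range $2u-1\gg N^{-2/3}$, $u\ll N^2$. Constants below depend only on $e_{\max}$.

The turning points satisfy $(c_o-1)+(c_i-1)=2(2u-1)$ and $(c_o-1)(c_i-1)=4u(\epsilon-1)$. Equation (10) then gives

$$B=e\,[1+O(1/D)],\qquad t=\frac{16|B|}{D}\,[1+O(1/D)].$$

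Since $\pi K(1-t)/K(t)=\ln(16/t)+O(t)$, we obtain $dA/dB=-\ln(D/|B|)+O(1/D)$. The singular term $\ln|B|$ cancels against $\varphi'$. The left side of Eq. (3) is therefore its value at $B=0$, minus $\int_0^BT_\sigma$, plus $O(1/D)$, where

$$T_\sigma(B)=\ln D-\mathrm{Re}\,\psi\!\left(\tfrac12+iB\right)+\frac{\sigma\pi}{2\cosh\pi B} \tag{24}$$

and $\psi$ is the digamma function.

The error in Eq. (4) is $O(\omega/D)$, which is smaller than any power of $1/\ln D$ in units of $\omega$. Also $A$ is monotonic between $0$ and $\pi M$, and changes by about $\ln D$ per unit of $B$, so the labels in the window are far from $0$ and $N$. Taylor expansion of the inverse function now gives statements about the exact levels. With $\sigma=(-1)^k$ and $e_k=(E_k-JM)/\omega$,

$$E_k-E_{k+2}=\frac{2\pi\omega}{T_\sigma(e_k)}+O\!\left(\frac{\omega}{\ln^3D}\right), \tag{25}$$

$$E_{k-1}-2E_k+E_{k+1}=\frac{4\sigma\omega\arctan e^{\pi e_k}}{\ln D}+O\!\left(\frac\omega{\ln^2D}\right), \tag{26}$$

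$$E_{k-2}-2E_k+E_{k+2}=-\frac{4\pi^2\omega\,T_\sigma'(e_k)}{\ln^3D}+O\!\left(\frac\omega{\ln^4D}\right). \tag{27}$$

The function $T_\sigma'$ is independent of $D$ and has only isolated zeros. The break time is thus of order $\omega^{-1}\ln D$ for the full spectrum. Within one sector of the symmetry $a\leftrightarrow b$ it is of order $\omega^{-1}\ln^3D$, away from those zeros.

This confirms the logarithmic scaling found in Ref. [2], but neither power agrees with the anharmonicity $J/\ln^2N$ estimated there. Logarithmic periods and revival times for a fixed double well were analysed by Lablée [21]. What is new in Eqs. (25)–(27) is their validity uniformly in the coupling, with $D$ as the only large parameter.

In summary, every level of the biased Josephson problem lies in an explicit window of width $3U/2$ fixed by a quartic oscillator. Without bias, one closed formula gives all levels in all regimes, with the error (4). We have not evaluated the constant in Eq. (4), or extended the closed formula to $\Delta\ne0$. At fixed $u$ and very large $N$, the all-orders expansions [7,9] remain more precise, while the present bounds require neither limit.
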